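\documentclass[12pt,leqno]{amsart}
\usepackage{times,amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{nota}[theorem]{Notation}
\newtheorem{notar}[theorem]{Notation and Remarks}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{remarks}[theorem]{Remarks}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\bs}{\backslash}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\Ad}{Ad}
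\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Isom}{Isom}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[Families of Quantum Equivalent Magnetic Fields]
{How Many Magnetic Fields Can Be Quantum Equivalent?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X$ be a Hermitian symmetric space of noncompact type. Gordon, Kirwin,
Schueth and Webb found arbitrarily large finite families of compact quotients
of $X$ whose K\"ahler forms, viewed as magnetic fields, are quantum equivalent
but not classically equivalent. We show that for every $X$ and all large $V$
there is such a family with at least $V^{c\log V}$ members, each of volume at
most $V$. No family given by Sunada's technique has more than $V^{C\log V}$
members. If $X$ is irreducible of higher rank and not of type $A_n$, $D_4$ or
$E_6$, then no family at all has more. The lower bound holds for isospectral
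quotients of every symmetric space of noncompact type. This removes the factor
$(\log\log V)^2$ from a theorem of Belolipetsky and Linowitz and proves their
conjecture on groups of type $A_1$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $X$ be a Hermitian symmetric space of noncompact type with Einstein
constant $-1$, and let $M$ be a compact K\"ahler manifold covered by $X$. Its
K\"ahler form may be regarded as a magnetic field. A charged particle in this
field is described classically by a Hamiltonian flow on $T^*M$, and quantum
mechanically by the Laplacians on the tensor powers of the canonical bundle.
Two such manifolds are \emph{classically equivalent} if the Hamiltonian systems
are isomorphic, and \emph{quantum equivalent} if corresponding Laplacians have
the same spectra.

C.~Gordon, W.~Kirwin, D.~Schueth and D.~Webb \cite[Theorem 3.6]{GKSW} proved
that if $\dim_\R X\ge4$, then $X$ covers arbitrarily large finite families of
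manifolds that are mutually quantum equivalent and pairwise classically
inequivalent. (Their sequel \cite{GKSW2} treats flat tori.) The members of such
a family have a common volume, and one is led to ask:

\begin{itemize}
\item What is the largest size $Q_X(V)$ of such a family if the volume is at
most $V$?
\end{itemize}

Our main result, Theorem~\ref{main}, is that for every $X$, the hyperbolic
plane included, there is $c>0$ such that
\begin{equation}\label{lower}
Q_X(V)\ \ge\ V^{c\log V}\qquad\text{for all large }V.
\end{equation}
Except for the hyperbolic plane, the classical phase spaces in our families are
not even homotopy equivalent.

The bound is optimal, up to the value of $c$, in two senses. First, for every
$X$, a family produced by Sunada's technique has at most $V^{C\log V}$ members
(Corollary~\ref{sunadabound}). This follows from an elementary bound for finite
groups: at most $N^{\lceil\log_2N\rceil+1}$ subgroups are almost conjugate to a
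given subgroup of index $N$. Second, combining \eqref{lower} with the lattice
count of M.~Belolipetsky and A.~Lubotzky \cite{BLu}, we obtain
\begin{equation}\label{sharp}
V^{c\log V}\ \le\ Q_X(V)\ \le\ V^{C\log V}
\end{equation}
for every irreducible $X$ of rank at least two whose type is not $A_n$, $D_4$
or $E_6$ (Theorem~\ref{higher}). In those three types we get the upper bound
for arbitrary families only conditionally on the congruence subgroup
conjectures. In rank one, and for reducible $X$, we prove it only for Sunada
families.

Earlier lower bounds come from work on the Laplacian on functions. R.~Brooks,
R.~Gornet and W.~Gustafson \cite{BGG} reached the rate $V^{c\log V}$ for
Riemann surfaces. D.~B.~McReynolds \cite{McR} obtained superpolynomial growth
for all irreducible symmetric spaces of noncompact type, and the rate
$V^{c\log V}$, along a sequence of volumes, for real hyperbolic spaces and the
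complex hyperbolic plane. These $V^{c\log V}$ bounds use lattices that map onto
nonabelian free groups, which are not available in higher rank. The best
general result has been that of Belolipetsky and B.~Linowitz
\cite[Theorem 1.1]{BLi}. For semisimple groups that contain irreducible
lattices and have no factor of type $A_1$, they found
\[
V^{c\log V/(\log\log V)^2}
\]
isospectral irreducible lattices of covolume at most $V$. They conjectured the
same bound in type $A_1$ \cite[Conjecture 1.2]{BLi}, and raised the possibility
that the true rate is $V^{c\log V}$. Theorem~\ref{general} gives the rate
$V^{c\log V}$ in all types, whether or not $X$ is Hermitian.

Belolipetsky and Linowitz observed that this rate would follow from the
existence of number fields of growing degree and bounded root discriminant in
which a fixed prime stays inert, and they posed that as an open problem. The
inert prime is needed because the subgroups of \cite{BGG} are built over a
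large finite field, where every nonzero element is invertible. We do not solve
this problem; we avoid it. Over the ring $\cO/3\cO$, however the prime $3$
decomposes, a pair of random linear maps is an adequate substitute for
invertibility. We may therefore work in an ordinary class field tower, as in
\cite{BLu}. Placing the subgroups in a congruence quotient of level $9$, rather
than in a Heisenberg group, takes care of type $A_1$.

Section 2 fixes the terminology and recalls Sunada's technique. Section 3
contains the construction and ends with the case of Riemann surfaces. The upper
bounds are proved in Section 4.

\section{Magnetic fields on locally symmetric spaces}

\subsection{Classical and quantum equivalence}

\begin{nota}
Throughout, $X$ is a simply-connected symmetric space of noncompact type and
$H$ is the identity component of $\Isom(X)$. An \emph{$X$-space} is a closed
manifold $\Gamma\bs X$, where $\Gamma$ is a discrete torsion-free group of
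isometries. We call $X$ \emph{isotypic} if all simple factors of the
complexified Lie algebra of $H$ have the same Dynkin type, the \emph{type} of
$X$. These are exactly the spaces for which $H$ has irreducible lattices.

When we treat $X$ as a Hermitian symmetric space, we normalize its Einstein
constant to be $-1$ and require all group actions to be holomorphic. Elements
of $H$ satisfy this automatically. Unless stated otherwise, constants depend
only on $X$.
\end{nota}

Suppose $X$ is Hermitian, and let $M$ be an $X$-space with K\"ahler form
$\omega$. The classical system is $(T^*M,\Omega,E)$, where $\Omega$ is the sum
of the standard symplectic form and the pullback of $\omega$, and
$E(\xi)=\frac12|\xi|^2$. The canonical bundle $L$ has Chern class
$[\omega/2\pi]$ and inherits a connection from the Levi-Civita connection. Let
$\Delta_k$ be the resulting Laplacian on sections of $L^{\otimes k}$. Geometric
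quantization at $\hbar=1/k$ gives the operator
$\frac{\hbar^2}{2}(\Delta_k+\frac16\mathrm{scal})$; see
\cite[Section 2]{GKSW}. The scalar curvature is a constant determined by $X$,
so the notions of \cite{GKSW} take the following form.

\begin{definition}
Two $X$-spaces are \emph{quantum equivalent} if their operators $\Delta_k$ are
isospectral for each $k\in\Z$. They are \emph{classically equivalent} if some
symplectomorphism of their phase spaces carries one energy function to the
other.
\end{definition}

\subsection{Sunada families}

Subgroups $A$ and $B$ of a finite group $G$ are \emph{almost conjugate} if some
bijection $A\to B$ sends every element to a $G$-conjugate of itself.
Equivalently, the representations $\C[G/A]$ and $\C[G/B]$ are isomorphic.

\begin{definition}
Let a finite group $G$ act isometrically on an $X$-space $M$, and let
$A_1,\dots,A_r$ be mutually almost conjugate subgroups that act freely. We call
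the $X$-spaces $A_i\bs M$ a \emph{Sunada family}.
\end{definition}

\begin{prop}[\cite{Su}, {\cite[Section 3.1]{GKSW}}]\label{sunada}
The members of a Sunada family are isospectral. In the Hermitian setting they
are quantum equivalent.
\end{prop}

\begin{proof}
The group $G$ acts on each eigenspace of the Laplacian of $M$, and in the
Hermitian setting on each eigenspace of $\Delta_k$. If $\chi$ is the character
of an eigenspace, then the eigenvalue has multiplicity
$|A_i|^{-1}\sum_{a\in A_i}\chi(a)$ on $A_i\bs M$. This number does not depend
on $i$.
\end{proof}

\section{Many magnetic fields sound alike}

\subsection{Almost conjugate subgroups without inert primes}\label{finite}

Let $F$ be a number field whose degree $d$ is divisible by $4$, and let $\cO$
be its ring of integers. Put
\[
R=\cO/3\cO,\qquad \cO_3=\cO\otimes\Z_3,\qquad
F_3=F\otimes\Q_3=\prod_{v\mid3}F_v,\qquad m=d/4 .
\]
Nothing is assumed about the decomposition of $3$ in $F$. The proof of the next
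lemma is modeled on the Gilbert--Varshamov argument in coding theory.

\begin{lemma}\label{random}
There are $\F_3$-linear maps $\iota:\F_3^m\to R$ and $\psi:R\to\F_3^m$ such
that
\[
\psi\bigl(\iota(s)R\bigr)=\F_3^m\qquad\text{for every nonzero }s\in\F_3^m.
\]
In particular, $\iota$ is injective and $\psi$ is surjective.
\end{lemma}

\begin{proof}
We first show that the mean of $|aR|^{-1}$ over $a\in R$ is at most $(5/9)^d$.
The ring $R$ is a product of rings $R_v=\cO_v/\mathfrak p_v^{\ell}$ with
residue fields of order $q=3^j$, and the products $\ell j$ add up to $d$. For
$0\le i<\ell$, the elements of valuation $i$ make up the fraction
$(1-q^{-1})q^{-i}$ of $R_v$, and each generates an ideal of order $q^{\ell-i}$.
Including $a=0$, the mean of $|aR_v|^{-1}$ is therefore
\[
q^{-\ell}\bigl(1+\ell(1-q^{-1})\bigr)
\ \le\ 3^{-\ell j}\bigl(1+\tfrac23\ell j\bigr)\ \le\ (5/9)^{\ell j}.
\]
Multiplying over $v$ proves the claim.

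Now choose the linear maps $\iota$ and $\psi$ independently and uniformly at
random. Fix $s\ne0$ and a nonzero linear form $\lambda$ on $\F_3^m$. Then
$\iota(s)$ is uniform in $R$, and $\lambda\circ\psi$ is an independent uniform
linear form on $R$. Such a form vanishes on a given subspace $Y$ with
probability $|Y|^{-1}$. Hence $\lambda\circ\psi$ vanishes on $\iota(s)R$ with
probability at most $(5/9)^d$. There are fewer than $9^m$ pairs $(s,\lambda)$,
and $9^m(5/9)^d=(5\sqrt3/9)^d<1$. So for some $\iota$ and $\psi$ none of these
events occurs.
\end{proof}

\begin{notar}\label{layer}
Let $\cG$ be a simply connected Chevalley group scheme over $\Z$ with
irreducible root system, realized as a closed subgroup of a general linear
group. Let $n$ be its relative dimension, and let
$\fg=\mathrm{Lie}(\cG)\otimes\cO_3$, a free $\cO_3$-module of rank $n$. Put
\[
K=\cG(\cO_3),\qquad K_j=\ker\bigl(K\to\cG(\cO_3/3^j\cO_3)\bigr),\qquad
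G=K/K_2 .
\]
Then $|G|\le9^{dn}$.

Whether or not $3$ ramifies, the exponential and logarithm series are inverse
bijections between $3\fg$ and $K_1$, and $\exp(3Y)\equiv1+3Y \pmod 9$. Thus
$K_1$ is torsion-free, and $Y\mapsto\exp(3Y)$ identifies the additive group
$\fg/3\fg$ with the normal subgroup $K_1/K_2$ of $G$. Conjugation by $G$
becomes the adjoint action.

An $\F_3$-subspace $W\subset\fg/3\fg$ is in this way a subgroup of $G$. If
$\widetilde W$ is its preimage in $\fg$, then its preimage in $K$ is
\[
K_W=\exp(3\widetilde W).
\]
\end{notar}

The following subgroups are a variant of the twisted subgroups of the
Heisenberg group in \cite{BGG}.

\begin{prop}\label{twist}
There are $3^{m^2}$ distinct subspaces of $\fg/3\fg$ that are mutually almost
conjugate in $G$.
\end{prop}

\begin{proof}
Fix a simple root. Let $h$ be its coroot, $x$ its root vector, and
$y\mapsto u(y)$ its root subgroup. The vectors $h$ and $x$ are part of a basis
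of $\fg$, and $[h,x]=2x$. Since $-2=1$ in $R$,
\begin{equation}\label{shear}
\Ad(u(y))(ah+zx)=ah+(z+ay)x\qquad(a,y,z\in R).
\end{equation}
Take $\iota$ and $\psi$ from Lemma~\ref{random}. For $f\in\End(\F_3^m)$, define
\[
W_f=\{\iota(s)h+zx\ :\ s\in\F_3^m,\ z\in R,\ \psi(z)=f(s)\}.
\]
These are subspaces, and they are distinct because $\iota$ is injective and
$\psi$ is surjective.

Fix $f$. For each $s\neq0$, Lemma~\ref{random} provides $y_s\in R$ with
$\psi(\iota(s)y_s)=f(s)$. Put $y_0=0$. The map
\[
\iota(s)h+zx\ \longmapsto\ \iota(s)h+\bigl(z+\iota(s)y_s\bigr)x
\]
is a bijection from $W_0$ to $W_f$. By \eqref{shear}, it sends each element to
its conjugate under $u(\tilde y_s)\in K$, where $\tilde y_s\in\cO_3$ lifts
$y_s$. So every $W_f$ is almost conjugate to $W_0$.
\end{proof}

\subsection{Lattices of small covolume}

We need lattices over fields of degree $d$ whose covolume is at most
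exponential in $d$. These are due to Belolipetsky and Lubotzky \cite{BLu}. We
go through their construction in order to make the groups split above $3$.
Write $D_F$ for the absolute value of the discriminant of $F$, so that
$D_F^{1/d}$ is the root discriminant.

\begin{lemma}[cf.\ {\cite[Lemma 3.4]{BLu}}]\label{signs}
Let $F$ be a number field of degree $d$ and root discriminant $\rho$, and let
$T$ be a set of real places. There is a nonzero $\theta_T\in1+3\cO$ that is
negative at the places in $T$, is positive at the other real places, and
satisfies $|N_{F/\Q}\theta_T|\le(9\sqrt\rho\,)^{d|T|}$.
\end{lemma}

\begin{proof}
Put $\theta_\emptyset=1$. By taking products, it suffices to treat $T=\{v\}$.
Minkowski's convex body theorem gives a nonzero $\xi\in3\cO$ of absolute value
at most $6^d\sqrt{D_F}$ at $v$ and at most $\frac12$ at all other infinite
places. Its norm is a nonzero multiple of $3$, so after a change of sign
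$\xi>1$ at $v$. Then $1-\xi$ has the required signs, and its norm is at most
$6^d\sqrt{D_F}\,(3/2)^d$ in absolute value.
\end{proof}

\begin{prop}\label{lattice}
Let $X$ be isotypic, and let $\cG$ have the type of $X$. There is a constant
$C_0>1$ with the following property. For every sufficiently large power of two
$d$, there are a number field $F$ of degree $d$, an $F$-form $\bG$ of $\cG$,
and an arithmetic subgroup $\Lambda\subset\bG(F)$ such that:
\begin{itemize}
\item[(i)] The adjoint maps at the infinite places where $\bG$ is noncompact
give a surjection $\phi:\bG(F\otimes\R)\to H$ with compact kernel.
\item[(ii)] $\bG$ is isomorphic to $\cG$ over $F_3$, in such a way that
$\Lambda$ becomes a dense subgroup of $K$.
\item[(iii)] If $\Gamma\subset\Lambda$ is torsion-free of finite index, then
$\phi$ maps it isomorphically onto an irreducible cocompact lattice, and
$\vol(\phi(\Gamma)\bs X)\le C_0^d\,[\Lambda:\Gamma]$.
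\end{itemize}
\end{prop}

\begin{proof}
Suppose $H$ has $a$ absolutely simple factors and $b$ complex factors. We use
repeatedly that for $\theta\in\cO$, the relative discriminant of
$F(\sqrt\theta)/F$ divides $4\theta$.

\emph{The field.} By Golod--Shafarevich \cite{GS}, some real quadratic field
has an infinite Galois pro-$2$ extension that is unramified at all places,
finite and infinite. An infinite pro-$2$ group has open subgroups of every
$2$-power index. So there are totally real fields $F_0$ of every degree $2^j$,
$j\ge1$, all with the same root discriminant. If $b=0$, let $F=F_0$. Otherwise
let $F=F_0(\sqrt{\theta_T})$, where $T$ consists of $b$ real places of $F_0$.
Then $F$ has exactly $b$ complex places and bounded root discriminant, and its
degree $d$ can be any large power of two.

\emph{The group.} Assign to $a$ of the real places of $F$ the simply connected
real forms of $\cG$ that correspond to the absolutely simple factors of $H$.
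Assign the compact form to all other real places; there are such places when
$d$ is large. Call a real form \emph{inner} if it is an inner twist of the
split form, and \emph{outer} otherwise.

If the compact form is inner, let $\delta=\theta_T$, where now $T$ is the set
of real places of $F$ with outer forms. If it is outer, let
$\delta=-2\theta_T$, where $T$ is the set of real places with inner forms. In
both cases $|T|\le a$, and $\delta$ is negative exactly at the places with
outer forms. Let $F'=F(\sqrt\delta)$. Then $D_{F'}/D_F^{[F':F]}$ is at most
exponential in $d$. Since $\delta\in1+3\cO$, Hensel's lemma shows that $\delta$
is a square at every place above $3$.

If $\delta=1$, let $\bG_0$ be the split form of $\cG$ over $F$. Otherwise let
$\bG_0$ be the quasi-split form defined by $F'/F$ and an involution of the
Dynkin diagram. The form assigned to each real place $v$ is an inner twist of
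$\bG_0$ over $F_v$. Fix a place $v_0$ above $2$. By a theorem of Prasad and
Rapinchuk \cite[Theorem 1]{PR} (see also \cite[Proposition 6.1]{BLu}), inner
twists of $\bG_0$ may be prescribed at all places other than $v_0$, provided
that almost all of them are trivial. We obtain an $F$-group $\bG$ that has the
assigned real forms and is isomorphic to $\bG_0$ at every finite place
$v\ne v_0$. It satisfies (i), and it splits above $3$. It is anisotropic over
$F$, being compact at some real place.

\emph{The lattice.} Choose a coherent collection of parahoric subgroups
$P_v\subset\bG(F_v)$ as follows. At $v_0$ the choice is arbitrary. At
$v\ne v_0$ take a special parahoric subgroup as in \cite[1.2]{Pr}, hyperspecial
whenever possible. Above $3$ take $P_v=\cG(\cO_v)$. Put
$\Lambda=\bG(F)\cap\prod_vP_v$. Strong approximation
\cite[Theorem 7.12]{PlR} gives (ii).

Prasad's formula \cite[Theorem 3.7]{Pr}, in the form recalled in
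\cite[Section 4]{BLu}, states that
\[
\mu\bigl(\bG(F\otimes\R)/\Lambda\bigr)
=D_F^{n/2}\,\bigl(D_{F'}/D_F^{[F':F]}\bigr)^{s/2}\,\kappa^d\,
\prod_{v\nmid\infty}\varepsilon_v .
\]
Here $s$ and $\kappa$ are bounded in terms of the type. The measure $\mu$ is a
product of Haar measures, each depending only on the group at that place, and
it gives mass one to the compact factors.

Let $q_v$ be the order of the residue field at $v$, and let $r$ be the rank of
$\cG$. The local factor at $v_0$ satisfies
$\varepsilon_{v_0}\le q_{v_0}^n\le2^{dn}$. For $v\ne v_0$ it is
$q_v^{\dim\mathbf M}/|\mathbf M(\F_{q_v})|$ for a semisimple group $\mathbf M$
of rank at most $r$, and so $\varepsilon_v\le(1-q_v^{-2})^{-r}$. The product
over $v\neq v_0$ is thus at most $\zeta_F(2)^r\le\zeta(2)^{rd}$. Hence the
covolume of $\Lambda$ is at most exponential in $d$.

Finally, let $\Gamma$ be as in (iii). The group $\Gamma\cap\ker\phi$ is finite,
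hence trivial. The lattice $\phi(\Gamma)$ is irreducible because $\bG$ is
absolutely almost simple, and cocompact because $\bG$ is anisotropic. The
volume of $\phi(\Gamma)\bs X$ is a fixed multiple of the $\mu$-covolume of
$\Gamma$, and (iii) follows.
\end{proof}

\subsection{Telling the covers apart}

Keep the notation of Proposition~\ref{lattice}. For a subspace
$W\subset\fg/3\fg$, put
\[
\Gamma_W=\Lambda\cap K_W,\qquad M_W=\phi(\Gamma_W)\bs X .
\]
The group $\Gamma_W$ is torsion-free and dense in $K_W$, and it has index at
most $9^{dn}$ in $\Lambda$. So $M_W$ is an $X$-space, and
\begin{equation}\label{volume}
\vol(M_W)\le C_1^d,\qquad\text{where } C_1=9^nC_0 .
\end{equation}
As in \cite{BLu} and \cite{McR}, it is enough to bound the number of
coincidences among the $M_W$. Those papers do so with Bruhat--Tits theory. Here
there is a direct argument with $3$-adic Lie algebras.

\begin{lemma}\label{apart}
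Given $W$, there are at most $d!\,9^{dn^2}$ subspaces $W'$ such that an
automorphism of the Lie group $H$ carries $\phi(\Gamma_W)$ onto
$\phi(\Gamma_{W'})$.
\end{lemma}

\begin{proof}
Let $\tau$ be such an automorphism. Let $\fl$ be the Lie algebra of $\bG$ over
$F$, and let $\mathcal A$ and $\mathcal A'$ be the $\Q$-spans of
$\Ad\Gamma_W$ and $\Ad\Gamma_{W'}$ in $\End_F(\fl)$. The Lie algebra
$\mathfrak h$ of $H$ is a sum of archimedean completions of $\fl$. So there is
an injective homomorphism of $\Q$-algebras
$\End_F(\fl)\to\End_\R(\mathfrak h)$ taking $\Ad\gamma$ to $\Ad\phi(\gamma)$.
Conjugation by $d\tau$ therefore induces an isomorphism of $\Q$-algebras
$\Psi:\mathcal A\to\mathcal A'$ with $\Psi(\Ad\Gamma_W)=\Ad\Gamma_{W'}$.

Extend $\Psi$ to an isomorphism
$\mathcal A\otimes\Q_3\to\mathcal A'\otimes\Q_3$. These are closed subalgebras
of $\End_{F_3}(\fl_3)$, where $\fl_3=\fl\otimes_\Q\Q_3=\fg[\frac13]$. The
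extension is a homeomorphism, so it carries $\Ad K_W$ onto $\Ad K_{W'}$. It
also commutes with the logarithm series, and $\log\Ad(\exp Y)=\ad Y$ for
$Y\in3\fg$. Hence it carries $\ad(3\widetilde W)$ onto $\ad(3\widetilde W')$.
Since $\ad$ is injective and both lattices span $\fl_3$, we obtain an
automorphism $\beta$ of the $\Q_3$-Lie algebra $\fl_3$ such that
\[
\beta(\widetilde W)=\widetilde W'.
\]

Because $\fl$ is absolutely simple, the $\Q_3$-linear endomorphisms of $\fl_3$
that commute with $\ad\fl_3$ are the scalars in $F_3$. So $\beta$ is semilinear
with respect to an automorphism $\sigma$ of the $\Q_3$-algebra $F_3$. There are
at most $d!$ such $\sigma$, and each preserves $\cO_3$.

Both $\widetilde W$ and $\widetilde W'$ lie between $3\fg$ and $\fg$. It
follows that $3\beta(\fg)=\beta(3\fg)\subset\fg$. Thus $3\beta$ is a
$\sigma$-semilinear endomorphism of $\fg$, and for each $\sigma$ there are at
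most $9^{dn^2}$ possibilities for its reduction modulo $9$. This reduction maps
$\widetilde W/9\fg$ onto $3\widetilde W'/9\fg$, and so it determines $W'$.
\end{proof}

\subsection{Construction of examples}

\begin{theorem}\label{general}
Let $X$ be any simply-connected symmetric space of noncompact type. There is
$c>0$ such that, for all large $V$, there is a Sunada family of at least
$V^{c\log V}$ pairwise non-isometric $X$-spaces of volume at most $V$. All the
groups involved act through $H$. Moreover:
\begin{itemize}
\item[(i)] If $X$ is not the hyperbolic plane, the fundamental groups are
pairwise non-isomorphic.
\item[(ii)] If $X$ is isotypic, the fundamental groups are irreducible
arithmetic lattices.
\end{itemize}
\end{theorem}

\begin{proof}
First let $X$ be isotypic. Let $d$ be the largest power of two with
$C_1^d\le V$, so that $d>\log V/(2\log C_1)$, and apply
Proposition~\ref{lattice}. By density, $G=\Lambda/(\Lambda\cap K_2)$, and this
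group acts isometrically on $M=\phi(\Lambda\cap K_2)\bs X$. Each subspace
$W\subset\fg/3\fg$, viewed as a subgroup of $G$, acts freely with quotient
$M_W$. Proposition~\ref{twist} thus gives a Sunada family of $3^{d^2/16}$
spaces $M_{W_f}$. By \eqref{volume}, their volume is at most $V$.

By Lemma~\ref{apart}, we can select from the lattices $\phi(\Gamma_{W_f})$ at
least
\[
\frac{3^{d^2/16}}{d!\,9^{dn^2}}\ \ge\ e^{d^2/20}
\ \ge\ V^{\log V/(80\log^2C_1)}
\]
of which no two are related by an automorphism of $H$. (The first inequality
holds for large $d$ because $\frac1{16}\log3>\frac1{20}$.) An isometry between
two of the quotients would lift to $X$ and induce such an automorphism. If $X$
is not the hyperbolic plane, then so would an isomorphism of fundamental
groups, by Mostow's rigidity theorem for irreducible cocompact lattices
\cite{Mo}. This proves the theorem for isotypic $X$.

Otherwise, write $X=X_1\times\dots\times X_t$ with irreducible factors, where
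$X_1$ is not the hyperbolic plane. For each $j\ge2$, fix a quotient of $X_j$ by
a torsion-free cocompact lattice in $\Isom(X_j)^\circ$, and let $N$ be the
product of these quotients. If the $M_i$ are the $X_1$-spaces just constructed,
then the $M_i\times N$ form a Sunada family, and the volume has changed by a
constant factor. By the Borel density theorem, a lattice in a centerless
noncompact simple Lie group is centerless and directly indecomposable. A
decomposition of a centerless group into finitely many indecomposable direct
factors is unique. Hence $\pi_1(M_i\times N)\cong\pi_1(M_j\times N)$ implies
$\pi_1(M_i)\cong\pi_1(M_j)$, that is, $i=j$.
\end{proof}

\begin{theorem}\label{main}
Let $X$ be any Hermitian symmetric space of noncompact type. There is $c>0$
such that, for all large $V$, there are at least $V^{c\log V}$ $X$-spaces of
volume at most $V$ that are mutually quantum equivalent and pairwise
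classically inequivalent. If $\dim_\R X\ge4$, no two of their phase spaces are
homotopy equivalent.
\end{theorem}

\begin{proof}
The spaces of Theorem~\ref{general} are quantum equivalent by
Proposition~\ref{sunada}. If $\dim_\R X\ge4$, their cotangent bundles have
pairwise non-isomorphic fundamental groups. For the hyperbolic plane we use the
next proposition.
\end{proof}

Surfaces of equal area have homeomorphic phase spaces, and for this reason they
were left out of \cite[Theorem 3.6]{GKSW}. They are distinguished instead by
the classical description of their magnetic trajectories.

\begin{prop}
Classically equivalent closed hyperbolic surfaces are isometric.
\end{prop}

\begin{proof}
On the level $E=1$, the particle moves with speed $\sqrt2$ along curves of
constant geodesic curvature $1/\sqrt2$, with a fixed sign. In the hyperbolic
plane these are the curves at distance $r$ from a geodesic, on a fixed side,
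where $\tanh r=1/\sqrt2$ and so $\cosh r=\sqrt2$. Hence every nontrivial free
homotopy class contains a closed trajectory. If the geodesic in the class has
length $\ell$, then any such trajectory has length $\ell\cosh r=\sqrt2\,\ell$,
and therefore period $\ell$.

A classical equivalence conjugates the flows on the level $E=1$. It also
induces an isomorphism between the fundamental groups of the phase spaces,
which are those of the surfaces. By the above, this isomorphism preserves the
lengths of closed geodesics. It is induced by a homeomorphism, and the marked
length spectrum determines a hyperbolic surface
\cite[Theorems 8.1 and 10.7]{FM}.
\end{proof}

\begin{remark}
Let $\mathrm{IL}_H(x)$ be the largest number of conjugacy classes of mutually
isospectral irreducible cocompact lattices in $H$ of covolume at most $x$, as
in \cite{BLi}. Theorem~\ref{general} shows that
$\mathrm{IL}_H(x)\ge x^{c\log x}$ for large $x$ whenever $H$ has irreducible
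lattices. The case of several factors of type $A_1$ contains
\cite[Conjecture 1.2]{BLi}.
\end{remark}

\section{Upper bounds for the size of a family}

\subsection{The limit of the Sunada technique}

The next proof rests on the fact that logarithmically many random elements of a
group already have the same fixed vectors as the whole group. This is in the
spirit of the Alon--Roichman theorem \cite{AR}.

\begin{theorem}\label{group}
Let $A$ be a subgroup of index $N$ in a finite group $G$. At most
$N^{\lceil\log_2N\rceil+1}$ subgroups of $G$ are almost conjugate to $A$.
\end{theorem}

\begin{proof}
Let $U=\C[G/A]$, a unitary representation of dimension $N$, and let
$t=\lceil\log_2N\rceil$. Let $B$ be almost conjugate to $A$. Since
$U\cong\C[G/B]$, some vector of $U$ has stabilizer exactly $B$. So $B$ is the
pointwise stabilizer of its space $U^B$ of fixed vectors.

Let $U_0$ be the orthogonal complement of $U^B$. Consider any subspace
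$Y\subset U_0$, with orthogonal projection $P:U\to Y$. For $b\in B$, let $Y^b$
be the space of vectors in $Y$ that are fixed by $b$. Computing in an
orthonormal basis of $Y$ that extends one of $Y^b$, we find
\[
\operatorname{Re}\tr(Pb)\ \ge\ \dim Y^b-(\dim Y-\dim Y^b).
\]
The mean of the operators $b\in B$ is the projection onto $U^B$, so the left
side has mean zero. Therefore the mean of $\dim Y^b$ is at most
$\frac12\dim Y$.

Choose $b_1,\dots,b_t\in B$ independently and uniformly, and apply this $t$
times. The expected dimension of their common fixed space in $U_0$ is at most
$(N-1)/2^t\le1-1/N$. So this space is zero with probability at least $1/N$.
In other words, at least $|B|^t/N$ tuples in $B^t$ have common fixed space in
$U$ equal to $U^B$.

Such a tuple determines $U^B$, and hence $B$. Different subgroups $B$ therefore
give disjoint sets of tuples in $G^t$. As $|B|=|G|/N$, there are at most
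$N^{t+1}$ subgroups $B$.
\end{proof}

By the Kazhdan--Margulis theorem \cite{KM}, there is $v_X>0$ such that the
quotient of $X$ by any lattice in $\Isom(X)$ has volume at least $v_X$.

\begin{cor}\label{sunadabound}
Let $X$ be any symmetric space of noncompact type, and let $S_X(V)$ be the
largest size of a Sunada family of pairwise non-isometric $X$-spaces of volume
at most $V$. There are $c,C>0$ such that, for all large $V$,
\[
V^{c\log V}\ \le\ S_X(V)\ \le\ V^{C\log V}.
\]
The same holds in the Hermitian setting with ``classically inequivalent'' in
place of ``non-isometric.''
\end{cor}

\begin{proof}
The lower bounds were proved in Theorems~\ref{general} and~\ref{main}. Let the
spaces $A_i\bs M$ form a Sunada family with group $G$. We may replace $G$ by
its image in $\Isom(M)$, since the $A_i$ inject and remain almost conjugate.
Their common index is then
\[
N=\vol(A_i\bs M)/\vol(G\bs M)\le V/v_X .
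\]
Distinct members of the family come from distinct subgroups, so
Theorem~\ref{group} applies.
\end{proof}

\subsection{Arbitrary families in higher rank}

Suppose $H$ is simple of real rank at least two. Belolipetsky and Lubotzky
\cite[Theorem 1(ii)]{BLu} proved that $H$ has at most $x^{b\log x}$ conjugacy
classes of lattices of covolume at most $x$, for some $b=b(H)$ and all large
$x$. They assume Serre's conjecture on the finiteness of the congruence kernel
and the Margulis--Platonov conjecture for the arithmetic groups in $H$. Both
are known unless $H$ has type $A_n$, $D_4$ or $E_6$; see
\cite[Chapter 9]{PlR} and \cite[Section 1]{BLu}.

\begin{theorem}\label{higher}
Let $X$ be the Hermitian symmetric space of one of the groups
\begin{gather*}
\mathrm{Sp}(2n,\R)\ \ (n\ge2),\qquad
\mathrm{SO}(2,n)\ \ (n=5\text{ or }n\ge7),\\
\mathrm{SO}^*(2n)\ \ (n\ge5),\qquad E_{7(-25)}.
\end{gather*}
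Then there are $c,C>0$ such that $V^{c\log V}\le Q_X(V)\le V^{C\log V}$ for all
large $V$. The same holds for the remaining irreducible spaces of higher rank,
those of $\mathrm{SU}(p,q)$ $(p,q\ge2)$, $\mathrm{SO}(2,6)$ and $E_{6(-14)}$,
if the two conjectures above hold for them.
\end{theorem}

\begin{proof}
The lower bound is Theorem~\ref{main}. Lattices that are conjugate under $H$
give classically equivalent spaces. So it suffices to count, up to conjugation
by $H$, all the groups $\Gamma$ with $\vol(\Gamma\bs X)\le V$.

Let $j=[\Isom(X):H]$ and $\Gamma^0=\Gamma\cap H$. Then $\Gamma^0$ has covolume
at most $jV$, so by \cite{BLu} there are at most $V^{C'\log V}$ possibilities
for it. Its normalizer in $\Isom(X)$ is a lattice, in which $\Gamma^0$ has
index at most $jV/v_X$. The group $\Gamma$ is a union of at most $j$ of these
cosets. Thus $\Gamma^0$ leaves at most $(jV/v_X)^j$ possibilities for $\Gamma$.
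\end{proof}

\begin{remarks}
(i) The proof shows that, for the spaces listed first in
Theorem~\ref{higher}, the size of a single quantum equivalent family can reach
a fixed positive power of the number of all $X$-spaces of volume at most $V$.

(ii) A proof of the Margulis--Platonov conjecture over all number fields has
recently been announced \cite{OAI}. Granting it, only Serre's conjecture is
needed for the remaining spaces of higher rank.

(iii) We do not know whether \eqref{sharp} holds in rank one. For isospectral
Riemann surfaces of genus $g$, the best upper bound we know has the form
$g^{Cg}$ and is due to H.~Parlier \cite{Pa}. Corollary~\ref{sunadabound} shows
that the lower bound $g^{c\log g}$ of \cite{BGG} cannot be improved by a Sunada
family, except in the value of $c$.
\end{remarks}

\end{document}
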